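\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\ad}{\mathit{ad}}
\newcommand{\Tel}{\mathit{Tel}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A splitting of the $K(n)$-local symplectic bordism spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the prime 2 and at every height $n$, the $K(n)$-localization of $MSp$ is a wedge of suspensions of a single spectrum $T_n$. This spectrum represents the completed Real Johnson-Wilson cohomology of the antipodal 2-sphere. We also prove the telescope conjecture for $MSp$, so that the splitting computes $v_n$-periodic symplectic bordism for all $n$.
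\end{abstract}

\maketitle

\section{Introduction and statement of results}

By the end of the 1960s the bordism groups of unoriented, oriented, complex, special unitary and spin manifolds were known. The spin case was settled by Anderson, Brown and Peterson, who decomposed the Thom spectrum at the prime 2 \cite{ABP}. Symplectic bordism was left over, and its calculation is still an open problem.

At odd primes there is no difficulty. Novikov \cite{No} showed that $MSp_*[\frac12]$ is a polynomial ring on generators of degrees $4,8,12,\ldots$.

At the prime 2, Ray \cite{Ra} found infinitely many indecomposable torsion classes, and Bakuradze \cite{Ba97,Ba20} proved that their fourth powers vanish. Kochman \cite{Ko} carried the Adams spectral sequence through dimension 100. Botvinnik and Kochman \cite{BK} constructed torsion of every order $2^k$. No general description of the groups or of the homotopy type has come out of these calculations.

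This paper determines $MSp$ one chromatic height at a time. Height one is governed by $KO$-characteristic numbers. For $n\ge2$ we know of no earlier calculation of $L_{K(n)}MSp$ or of its homotopy groups. Our model is the work of Laures and Schuster \cite{LS} on string bordism. They prove a Milnor-Moore theorem in which the coradical filtration takes the place of a connected grading. They use it to split $MString$, after smashing with an auxiliary spectrum, into Morava $E$-theories at height two. Tokic \cite{To} obtained such a splitting after a finite Galois extension of the sphere. For $MSp$ no auxiliary factor will be needed, but Morava $E$-theory has to be replaced by a different building block.

To describe it, fix $n\geq1$ and put $q=2^n$. Let $E$ be the Morava $E$-theory of the Honda formal group of height $n$ over $\F_q$. The Morava stabilizer group $G$ acts on $E$ by $E_\infty$-maps \cite{GH}. It contains the finite group $H=\F_q^\times\rtimes\mathrm{Gal}(\F_q/\F_2)$ and the central subgroup $C=\{\pm1\}$. The spectrum $B=E^{hH}$ is the completed Johnson-Wilson theory, with
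$$B_*=\Z_2[v_1,\ldots,v_{n-1},v_n^{\pm1}]^\wedge_{I_n},\qquad I_n=(2,v_1,\ldots,v_{n-1}).$$
Let $C$ act antipodally on $S^2$ and set
\begin{equation}\label{Tn}
T_n=F(S^2_+,B)^{hC}.
\end{equation}

\begin{thm}\label{main}
At the prime 2, for every $n\ge1$, there is an equivalence
$$L_{K(n)}MSp\;\simeq\;L_{K(n)}\bigvee_{j=0}^{2^n-2}\ \bigvee_{\mathbb N}\ \Sigma^{4j}T_n .$$
The spectrum $T_1$ is $KO^\wedge_2\vee\Sigma^4KO^\wedge_2$. For $n\ge2$ the spectrum $T_n$ is indecomposable.
\end{thm}

\begin{cor}\label{groups}
Let $N_*$ be the $I_n$-adic completion of the free $B_*$-module with countably infinitely many generators in each of the degrees $0,4,\ldots,4(2^n-2)$. Write $\pi_i=\pi_iL_{K(n)}MSp$. Then there is an exact sequence
$$0\lra N_{4j+2}\lra\pi_{4j}\lra N_{4j}\lra0,$$
and
$$\pi_{4j+1}\cong N_{4j+2}/2,\qquad \pi_{4j+2}\cong N_{4j+4}/2,\qquad \pi_{4j+3}=0.$$
\end{cor}

\begin{cor}\label{kernel}
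For every $n\ge1$ the map $MSp_*\to\pi_*L_{K(n)}MSp$ has the same kernel as the Hurewicz map $MSp_*\to KO_*MSp$. In positive degrees, the image of the stable homotopy groups of spheres in $\pi_*L_{K(n)}MSp$ is $\Z/2$ in degrees $8j+1$ and $8j+2$, and is zero otherwise.
\end{cor}

The second statement is the $K(n)$-local form of the conjecture, going back to Ray, that $MSp$ detects no more framed manifolds than $KO$ does.

The telescope conjecture fails for the sphere at all heights $n\geq 2$ \cite{BHLS}. It holds for $BP$, but the Bousfield class of $MSp$ is strictly larger than that of $BP$ \cite{Bak}. So it is a separate question whether Theorem \ref{main} describes $v_n$-periodic homotopy. Let $\Tel=v^{-1}Z$ be the telescope of a $v_n$-self map $v$ of a finite 2-local spectrum $Z$ of type $n$.

\begin{thm}\label{tel}
For every $MSp$-module $N$ the map $L_{\Tel}N\to L_{K(n)}N$ is an equivalence. In particular,
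$$v^{-1}MSp_*(Z)\cong\bigoplus_{j=0}^{2^n-2}\ \bigoplus_{\mathbb N}\ (T_n)_{*-4j}(Z).$$
\end{thm}

These results do not compute $MSp_*$ itself, and they do not settle Ray's conjecture before localization. By Corollary \ref{kernel}, twice any torsion class is invisible at every single height. The higher torsion of \cite{BK} must therefore come from the way the heights are glued together.

The proof of Theorem \ref{main} follows the plan of \cite{LS}: show that Morava $K$-homology is cofree, then realize the cofree decomposition by a map of spectra. The subgroup $C$ acts trivially on the Morava $K$-homology of $MSp$, so cofreeness over the whole stabilizer group is impossible. We show that the quotient by $C$ acts freely. What remains of $C$ is a derivation $D$, essentially the differential $d_3$ of the homotopy fixed point spectral sequence. The key calculation identifies $D$ with infinitesimal translation on the formal group and shows that it has no zeros for $n\ge2$. Maps into $T_n$ record a characteristic class together with its derivative, and this is what is needed to realize the decomposition. Theorem \ref{tel} is proved independently in the last section. It is the only place where Bakuradze's theorem is used.

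\section{A Milnor-Moore theorem for free actions}

Let $\Pi$ be a pro-2 group and $\F$ a field of characteristic 2. For a vector space $U$, write $\Map(\Pi,U)$ for the locally constant functions, with $\Pi$ acting by left translation. Then $\Map(\Pi,\F)$ is a pointed coalgebra whose only grouplike element is 1. Its comodules are the discrete $\Pi$-modules, and the cofree ones are the $\Map(\Pi,U)$. The coradical filtration of a comodule starts with the invariants and is exhaustive. We use this in the following form.

\begin{lemma}\label{socle}
A nonzero discrete $\Pi$-module over $\F$ has a nonzero invariant vector.
\end{lemma}

\begin{proof}
The orbit of a nonzero vector spans a finite $\F_2$-vector space, on which $\Pi$ acts through a finite 2-group. The number of fixed vectors is even, and 0 is one of them.
\end{proof}

\begin{definition}
Let $M$ be a commutative $\F$-algebra with a discrete action of $\Pi$. The action is \emph{free} if $s\circ g\ne s$ for every $g\neq1$ and every ring map $s$ from $M$ to a field.
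\end{definition}

Freeness will replace the $\star$-surjectivity hypothesis of \cite{LS}. The next lemma is a standard argument from the Galois theory of rings.

\begin{lemma}\label{trace}
Suppose that $\Pi$ acts freely on $M$, and let $\Pi'$ be an open normal subgroup. Then $\tr=\sum_{g\in\Pi/\Pi'}g\colon M^{\Pi'}\to M^\Pi$ is surjective.
\end{lemma}

\begin{proof}
The image is an ideal. Suppose it is proper. Since $M$ is integral over $M^\Pi$, there is a ring map $s$ from $M$ to a field which annihilates this ideal. So the sum of the characters $s\circ g$ of $M^{\Pi'}$ is zero. By linear independence of characters they are not all distinct. Hence $s\circ g=s$ on $M^{\Pi'}$ for some $g\notin\Pi'$.

Two maps to a field which agree on the invariants of a finite group differ by an element of that group \cite[V, \S2.2]{Bo}. Apply this to $M^{\Pi''}$ for all open normal $\Pi''\subset\Pi'$. By compactness there is $g'\in\Pi'$ with $s\circ g=s\circ g'$ on all of $M$. This contradicts freeness.
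\end{proof}

\begin{thm}\label{MM}
Suppose that $\Pi$ acts freely on $M$. Let $\rho\colon M\to U$ be a linear map whose restriction to $M^\Pi$ is an isomorphism. Then
$$h\colon M\lra\Map(\Pi,U),\qquad h(m)(g)=\rho(g^{-1}m),$$
is an isomorphism of $\Pi$-modules.
\end{thm}

\begin{proof}
The map $h$ is equivariant and is bijective on invariants. So it is injective by Lemma \ref{socle}. The invariants of its cokernel embed in $H^1(\Pi,M)$. By Lemma \ref{socle} again, it is enough to show that this group vanishes.

A continuous cocycle comes from a cocycle $c\colon\Pi/\Pi'\to M^{\Pi'}$ for some open normal $\Pi'$. Choose $t\in M^{\Pi'}$ with $\tr(t)=1$ and put $m=\sum_gc(g)\,g(t)$. The cocycle identity gives $gm=m-c(g)$. Thus $c$ is a coboundary.
\end{proof}

\begin{prop}\label{exact}
Suppose that $\Pi$ acts freely on $M$. Let $D$ be an equivariant derivation of $M$ with $D^2=0$ and with $1$ in its image. Then $\ker D=\operatorname{im}D$ on $M^\Pi$.
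\end{prop}

\begin{proof}
Let $Dm=1$. Choose an open normal $\Pi'$ fixing $m$, and $t\in M^{\Pi'}$ of trace 1. The invariant element $f=\tr(t^2m)$ satisfies
$$Df=\tr(t^2)=\tr(t)^2=1.$$
If $a\in M^\Pi$ and $Da=0$, then $a=D(fa)$.
\end{proof}

\section{The spectrum $T_n$}

We have $E_*=W(\F_q)[\![u_1,\ldots,u_{n-1}]\!][u^{\pm1}]$ with $|u|=-2$. Let $\m=(2,u_1,\ldots,u_{n-1})$ and put
$$k=B_*/I_n=\F_2[v_n^{\pm1}],\qquad \bar k=E_*/\m=\F_q[u^{\pm1}].$$
Then $E_*$ is finite free over $B_*$, $\m=I_nE_*$, and $\bar k/k$ is a Galois extension with group $H$. A Teichm\"uller element $\omega\in\F_q^\times$ acts by $u\mapsto\omega u$ and $u_i\mapsto\omega^{2^i-1}u_i$.

Write $G=P\rtimes H$, where $P$ is the pro-2 group of strict automorphisms of the formal group. It acts trivially on $\bar k$ and contains $C$. From now on $\Pi=P/C$. We write $E^\vee_*X$ for $\pi_*L_{K(n)}(E\wedge X)$.

\begin{definition}
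A spectrum $Y$ with $C$-action is \emph{signed} if $\pi_*Y$ is even and torsion free, and $-1\in C$ acts on $\pi_{2j}Y$ by $(-1)^j$. We put $\T(Y)=F(S^2_+,Y)^{hC}$.
\end{definition}

The spectra $E$ and $B$ are signed, and so is $KU$ with complex conjugation. Let $X$ be a connective spectrum of finite type with trivial action and with cells only in dimensions divisible by 4. If $Y$ is signed, then so are $Y\wedge X$ and $F(X,Y)$. This follows from the cell filtration, since a unipotent involution of a torsion free group is the identity.

The functor $\T$ is a limit over the finite complex $\RR P^2$. So it commutes with smash products, wedges and $K(n)$-localization. Forgetting equivariance, a class in $\pi_i\T(Y)$ has an \emph{underlying class} $\alpha+\epsilon\alpha'$. Here $\epsilon$ is the generator of the reduced stable cohomotopy of $S^2$, and $\alpha\in\pi_iY$, $\alpha'\in\pi_{i+2}Y$.

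\begin{lemma}\label{D}
Let $Y$ be signed. There are natural isomorphisms
$$\pi_{4j+1}\T(Y)\cong\pi_{4j+2}Y/2,\qquad\pi_{4j+2}\T(Y)\cong\pi_{4j+4}Y/2,\qquad\pi_{4j+3}\T(Y)=0,$$
and a natural exact sequence
$$0\lra\pi_{4j+2}Y\lra\pi_{4j}\T(Y)\lra\pi_{4j}Y\lra0.$$
If a lift of $\alpha\in\pi_{4j}Y$ has underlying class $\alpha+\epsilon\alpha'$, then $D\alpha=\alpha'\bmod2$ depends only on $\alpha$. The operation
$$D\colon\pi_{4j}Y\lra\pi_{4j+2}Y/2$$
is additive and natural. It satisfies the Leibniz rule for equivariant pairings. It vanishes on classes which come from a spectrum with trivial action.
\end{lemma}

\begin{proof}
Use the spectral sequence $H^s(\RR P^2;\pi_tY)\Rightarrow\pi_{t-s}\T(Y)$. For $s=0,1,2$ the groups are
$$\pi_tY,\ 0,\ \pi_tY/2\quad\text{if }t\equiv0\bmod 4,\qquad\quad 0,\ \pi_tY/2,\ \pi_tY\quad\text{if }t\equiv2\bmod4.$$
There is no room for differentials, and the homotopy groups follow.

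Two lifts of $\alpha$ differ by an element of $H^2(\RR P^2;\pi_{4j+2}Y)$. The map from this group to $H^2(S^2;\pi_{4j+2}Y)$ is multiplication by 2, so $D$ is well defined. Sums and products of lifts are lifts, and $\epsilon^2=0$. This gives additivity and the Leibniz rule. A class from a spectrum with trivial action has a lift which is constant on $S^2$.
\end{proof}

For $Y=KU$, Real Bott periodicity \cite{At} identifies the fibre of $KO=KU^{hC}\to\T(KU)$ with $\Sigma^3KO$ as a $KO$-module. Since $\pi_3KO=0$, we obtain
\begin{equation}\label{KO}
\T(KU)\simeq KO\vee\Sigma^4KO,
\end{equation}
and the unit map from $KO$ is the inclusion of the first summand.

\begin{lemma}\label{coeff}
For $n\geq2$ the composite $E_{4*}\xrightarrow{D}E_{4*+2}/2\to\bar k$ is zero.
\end{lemma}

\begin{proof}
The derivation $D$ kills squares of elements of $E_0$ and multiples of 2. So it suffices to check the claim on $u_1,\ldots,u_{n-1}$ and $u^2$. As $C$ is central, $D$ commutes with $G$. Let $\omega$ generate $\F_q^\times$. It acts on $u_i$ by $\omega^{2^i-1}$, and on the target $\bar k_2$ by $\omega^{-1}$. It acts on $u^2$ by $\omega^2$, and on the target $\bar k_{-2}$ by $\omega$. In both cases the two scalars differ, because $q-1$ is odd and greater than 1.
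\end{proof}

Suppose that $n\ge2$ and that $Y$ is a signed equivariant $E$-module. By Lemma \ref{coeff} and the Leibniz rule, $D$ induces a $\bar k_{4*}$-linear map $\pi_{4*}Y/\m\to\pi_{4*+2}Y/\m$. We extend it to a $\bar k$-linear operator of degree 2 on $\pi_*Y/\m$, again called $D$.

Hahn and Shi \cite{HaS} proved that $E$, with its action of $C$, is Real oriented. Hence every Real vector bundle has an equivariant Thom class, whose underlying class is the Thom class of a fixed complex orientation \cite{HK}. Let $x\in E^2(\CC P^\infty)$ be this orientation, and let $\bar x=[-1](x)$. Let $\xi$ be the tautological bundle over $\HH P^\infty$ and $y=c_2(\xi)$. Then
$$E^*(\HH P^\infty)=E^*[\![y]\!]\subset E^*[\![x]\!],\qquad y=x\bar x.$$

\begin{lemma}\label{key}
Let $n\ge2$, and let $\partial$ be the invariant derivation of the formal group law over $\bar k$. Then $Dy=\partial y$ in $\bar k[\![x]\!]$. Moreover $D^2y=0$, and
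$$Dy=\lambda\,y^{q/2}+\text{higher terms}$$
for a unit $\lambda\in\bar k$.
\end{lemma}

\begin{proof}
Regard $S^2$ as the space of imaginary unit quaternions $I$. On $\HH P^\infty\times S^2$, give $\xi$ the complex structure defined by $I$. The involution $(v,I)\mapsto(v,-I)$ is antilinear, so we obtain a Real bundle $\xi'$ of rank 2. The $i$-eigenlines of the elements $I\in\HH\otimes\CC=M_2(\CC)$ form a Hopf bundle $\ell$ over $S^2$. As a complex bundle, $\xi'\cong\xi\otimes_\CC\ell$.

Over the base point of $\HH P^\infty$, the underlying real $C$-bundle of $\xi'$ is $\RR^4\times S^2$ with trivial action on $\RR^4$. There the Real Thom class is a unit of the $RO(C)$-graded ring of $F(S^2_+,E)$, with underlying class $\pm(1+c\epsilon)$ for some $c\in E_2$. Divide the Real Euler class of $\xi'$ by this unit. The result is an equivariant class of integer degree 4 on $\HH P^\infty\times S^2$, with underlying class $\pm(1+c\epsilon)^{-1}c_2(\xi\otimes\ell)$.

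We have $\partial=\gamma(x)\,d/dx$, where $x+_E\epsilon=x+\gamma(x)\epsilon$. Also $\partial\bar x=-\gamma(\bar x)$. Modulo $\m$, the pullback of $c_2(\xi\otimes\ell)$ to $\CC P^\infty\times S^2$ is
$$(x+_E\epsilon)(\bar x+_E\epsilon)=y+\epsilon\bigl(\bar x\gamma(x)+x\gamma(\bar x)\bigr)=y+\epsilon\,\partial y.$$
Therefore $Dy=\partial y+cy$.

Since $\gamma(0)=1$ and $x-\bar x$ divides $\gamma(x)-\gamma(\bar x)$, the series $\partial y$ is a unit multiple of $x-\bar x$. The latter is a unit multiple of $[2](x)$, which has order $q$. Thus $\partial y$ has order $q/2\ge2$ as a series in $y$. On $\HH P^1=S^4$ the class $y$ comes from the sphere spectrum, so $Dy\equiv0$ modulo $y^2$. It follows that $c=0$ in $\bar k$.

The derivations $D$ and $\partial$ now agree on $\bar k[\![y]\!]$. The Honda law has logarithm $\sum_ix^{q^i}/2^i$, whose derivative is 1 modulo 2 when $n\ge2$. In that coordinate $\partial$ is a constant multiple of $d/dx$, and so $\partial^2=0$.
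\end{proof}

\begin{convention}
Let $V$ be an even graded vector space over $k$. Since $|v_n|\equiv2\bmod4$, it has a basis in degrees $d_i\in\{0,4,\ldots,4(q-2)\}$. We fix one and write
$$B_V=L_{K(n)}\bigvee_i\Sigma^{d_i}B,\qquad E_V=L_{K(n)}\bigvee_i\Sigma^{d_i}E,\qquad \bar V=\bar k\otimes_kV.$$
The two spectra are signed, $\pi_*B_V/I_n=V$ and $\pi_*E_V/\m=\bar V$. For a class $\varphi\in B_V^*(X)$, let $\langle\varphi,-\rangle\colon E_*X\to\bar V$ be the Kronecker pairing modulo $\m$.
\end{convention}

\begin{lemma}\label{homology}
The module $E_*^\vee\T(B_V)$ is pro-free, and
$$E_*^\vee\T(B_V)/\m\cong\Map(\Pi,\bar V\oplus\Sigma^{-2}\bar V).$$
A map $X\to\T(B_V)$ with underlying class $\varphi+\epsilon\varphi'$ sends $m\in E_*X$ to the function
$$g\longmapsto\bigl(\langle\varphi,g^{-1}m\rangle,\langle\varphi',g^{-1}m\rangle\bigr).$$
\end{lemma}

\begin{proof}
By \cite[Theorem 2]{DH}, $E_*^\vee B$ is the ring of continuous $E_*$-valued functions on $G/H=P$. Evaluation at $g$ is induced by $\mu(1\wedge g)$, where $\mu$ is the multiplication. Passing to completed sums, $E_*^\vee B_V$ consists of the continuous functions $P\to\pi_*E_V$. The action of $C$ on $B_V$ becomes translation by $-1$.

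The projection $P\to\Pi$ has a continuous section. So the homotopy of $F(S^2_+,L_{K(n)}(E\wedge B_V))$ is a coinduced $C$-module, and $E^\vee_*\T(B_V)$ is its module of invariants. The antipodal map sends $\epsilon$ to $-\epsilon$. Hence the invariants are the sums $f+\epsilon f'$ with $f(-g)=f(g)$ and $f'(-g)=-f'(g)$. Each of the two summands is pro-free and reduces to a copy of $\Map(\Pi,\bar V)$.

Finally, $\mu(1\wedge g)=g\mu(g^{-1}\wedge1)$, and $P$ acts trivially on $\bar V$. This gives the formula.
\end{proof}

\section{The spectrum $L_{K(n)}MSp$}

Let $z\in MSp^4(\HH P^\infty)$ be the first Conner-Floyd Pontryagin class of $\xi$. In $(E\wedge MSp)$-cohomology it has an expansion
$$z=b(y)=\sum_{i\ge0}b_iy^{i+1},\qquad b_0=\pm1,\quad|b_i|=4i,$$
and $E_*MSp=E_*[b_1,b_2,\ldots]$. Set
$$M=B_*MSp/I_n,\qquad\bar M=E_*MSp/\m=\bar k\otimes_kM=\bar k[b_1,b_2,\ldots].$$
The group $G$ acts on $\bar M$, and $C$ acts trivially. We have $\bar M^H=M$ and $\bar M=\bar M_0[u^{\pm1}]$. Put $A=\bar M^G$. As $H$ normalizes $P$, Galois descent gives
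\begin{equation}\label{descent}
\bar M^\Pi=\bar k\otimes_kA.
\end{equation}

\begin{prop}\label{free}
The action of $\Pi$ on $\bar M_0$ is discrete and free.
\end{prop}

\begin{proof}
Use powers of $u$ to put all classes in degree zero. The group $P$ acts on $\F_q[\![x]\!]$ through the automorphisms of the formal group, and $-1$ acts by $x\mapsto\bar x$. It fixes $z$, so
$$\sum_ig(b_i)\,g(y)^{i+1}=\sum_ib_i\,y^{i+1}.$$
Thus $g(b_i)$ depends on only finitely many coefficients of $g$, and the action is discrete.

Suppose that $s\circ g=s$ for a map $s$ to a field. The series $b^s=\sum s(b_i)y^{i+1}$ then satisfies $b^s(g(y))=b^s(y)$. It is invertible under composition, so $g(y)=y$. The field $\F_q(\!(x)\!)$ has degree 2 over $\F_q(\!(y)\!)$. The automorphism $x\mapsto\bar x$ is nontrivial, because the height is finite. Hence $g=\pm1$.
\end{proof}

\begin{prop}\label{cofree}
Let $n\ge2$. Then $D^2=0$ on $\bar M$, and $\ker D=\operatorname{im}D$ on $A$. Let $V$ be the kernel of $D$ on $A$. Choose a graded $k$-linear retraction $r\colon M\to V$, and let $\bar r=\bar k\otimes r$. Then
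$$h\colon\bar M\lra\Map(\Pi,\bar V\oplus\Sigma^{-2}\bar V),\qquad h(m)(g)=\bigl(\bar r(g^{-1}m),\ \bar r(Dg^{-1}m)\bigr),$$
is an isomorphism.
\end{prop}

\begin{proof}
We apply Lemma \ref{D} to the spectra $F(\HH P^N_+,E\wedge MSp)$ and let $N$ grow. The class $z$ comes from a spectrum with trivial action, so $Dz=0$. The Leibniz rule gives
$$\sum_iD(b_i)\,y^{i+1}=b'(y)\,Dy\qquad\text{in }\bar M[\![y]\!].$$
By Lemma \ref{key}, $D(b_{q/2-1})=\lambda$ is a unit. In characteristic 2 the operator $D^2$ is again a derivation. It kills $z$ and $y$, and therefore all the $b_i$.

The operator $D$ commutes with $G$. Proposition \ref{exact}, applied to $uD$ on $\bar M_0$, shows that $D$ is exact on $\bar M^\Pi$. By \eqref{descent} it is exact on $A$.

It follows that $(r,rD)$ maps $A$ isomorphically onto $V\oplus\Sigma^{-2}V$. Indeed, on $A$ the second component is $D$, which maps onto $V$ with kernel $V$, and $r$ is the identity on this kernel. Now use \eqref{descent}, Proposition \ref{free} and Theorem \ref{MM}.
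\end{proof}

\begin{prop}\label{realize}
For $n\ge2$ and $V$ as above, there is a $K(n)$-equivalence $MSp\to\T(B_V)$.
\end{prop}

\begin{proof}
The $B_*$-module $B_*MSp$ is free. So $r$ lifts to a homomorphism $B_*MSp\to\pi_*B_V$, and this is induced by a map $\varphi\colon MSp\to B_V$. The spectrum $F(MSp,B_V)$ is signed. By Lemma \ref{D}, $\varphi$ lifts to a map
$$f\colon MSp\lra\T(B_V)$$
with underlying class $\varphi+\epsilon\varphi'$, where $\varphi'\equiv D\varphi$ modulo 2.

Consider the equivariant pairing $F(MSp,B_V)\wedge(E\wedge MSp)\to E_V$. The operation $D$ is zero on $\pi_*E_V/\m$, as one sees by projecting to the summands and using Lemma \ref{coeff}. Hence the Leibniz rule reads
$$\langle\varphi',m\rangle=\langle\varphi,Dm\rangle=\bar r(Dm).$$
By Lemma \ref{homology}, the reduction of $E_*^\vee f$ modulo $\m$ is the isomorphism $h$ of Proposition \ref{cofree}. Source and target are pro-free, so $E^\vee_*f$ is an isomorphism \cite[Appendix A]{HS}. Thus $f$ is a $K(n)$-equivalence.
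\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge2$. We have $\T(B_V)=L_{K(n)}\bigvee_i\Sigma^{d_i}T_n$, so it remains to count the summands. The dimension of $V$ is countable. Choose $a\in M_4$ not in $k$. Its $G$-orbit equals its $P$-orbit, whose size is a power of 2. The square of the product over this orbit is a nonconstant polynomial. It lies in $V$, and its degree is a power of 2. Its powers are linearly independent over $k$. As $q-1$ is odd, their degrees meet every even residue class modulo $2(q-1)$ infinitely often. So each value of $d_i$ occurs infinitely often.

A nonzero summand $X$ of $L_{K(n)}MSp$ determines a summand $(E_*^\vee X/\m)^G$ of the exact complex $(A,D)$. This summand is nonzero by Lemma \ref{socle} and Galois descent, so it has dimension at least 2 over $k$. For $X=T_n$ the dimension is exactly 2, by Lemma \ref{homology}. Hence $T_n$ is indecomposable.

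Now let $n=1$, so that $B=E=KU^\wedge_2$, and write $KO$ for $KO^\wedge_2$. The description of $T_1$ is \eqref{KO}. The $KO$-module $KO\wedge MSp$ is free on generators whose degrees are divisible by 4. Hence $\bar M_0=Q_0\oplus Q_4$, where $Q_j$ is spanned by the generators of degree congruent to $j$ modulo 8. The subspace $Q_j$ is the image of $KO_jMSp$ in $\bar M_j\cong\bar M_0$. So it is $\Pi$-stable, and the decomposition is a $\Z/2$-grading of the ring $\bar M_0$.

Choose retractions $r_j\colon Q_j\to Q_j^\Pi$. Let $W$ be the completed wedge of copies of $KO$ and $\Sigma^4KO$ indexed by bases of $Q_0^\Pi$ and $Q_4^\Pi$. Lift $r_0\oplus r_4$ to a $KO$-linear map $KO\wedge MSp\to W$. We have $E_0^\vee W/2=\Map(\Pi,\bar M_0^\Pi)$. As in Lemma \ref{homology}, the composite $MSp\to W$ induces the map $h$ of Theorem \ref{MM}. It is therefore a $K(1)$-equivalence.

The domain $\bar M_0^\Pi$ has infinite dimension, by the orbit argument above. Also $Q_4^\Pi\neq0$, by Lemma \ref{socle}. Multiplication by a nonzero element of $Q_4^\Pi$ embeds each of $Q_0^\Pi$ and $Q_4^\Pi$ in the other. So both have countably infinite dimension, and $W$ is a completed wedge of copies of $T_1$.
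\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Apply Lemma \ref{D} to the completed wedge of copies of $\Sigma^{4j}B$ given by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kernel}]
Consider the equivariant maps of signed ring spectra
$$L_{K(n)}(B\wedge MSp)\longleftarrow B\wedge MSp\lra B\wedge KU\wedge MSp\longleftarrow KU_{(2)}\wedge MSp,$$
where $C$ acts diagonally on $B\wedge KU$. By Landweber exactness, $B_*KU$ is even and flat over $B_*$. The sign of the action on it can be read off rationally.

All three maps are injective on $\pi_*$ and on $\pi_*/2$. For the first, this holds because it is the completion of a free module. For the other two, note that $B_*KU/2$ is flat over the domain $B_*/2$ and over the graded field $KU_*/2$. It is nonzero, because the formal group over $v_1^{-1}B_*/2$ has height one.

By Lemma \ref{D}, the three maps remain injective on homotopy after applying $\T$. So the four unit maps from $MSp_*$ have the same kernel. On the right this is the kernel of the $KO$-Hurewicz map, by \eqref{KO} and because $KO_*MSp$ has no odd torsion. On the left it is the kernel of the map to $\pi_*L_{K(n)}(T_n\wedge MSp)$. By Theorem \ref{main}, $L_{K(n)}MSp$ is a module over the ring spectrum $T_n$, and hence a retract of $L_{K(n)}(T_n\wedge MSp)$. This proves the first claim.

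The second claim follows because $KO_*\to KO_*MSp$ is injective and the image of the stable stems in $KO_*$ is the stated one \cite{Ad}.
\end{proof}

\section{The spectrum $MSp\wedge\Tel$}

The idea of this section is to adjoin Laurent series in $z$ and then pass from $\HH P^\infty$ to $\CC P^\infty$. Put
$$\Lambda=F(\HH P^\infty_+,MSp),\qquad\Lambda'=F(\CC P^\infty_+,MSp).$$
Let $L$ be the tautological bundle over $\CC P^\infty$. Define the 3-plane bundle $\ad$ by $\Hom_\HH(\xi,\xi)=\RR\oplus\ad$. Its sphere bundle is $\CC P^\infty\to\HH P^\infty$, and its pullback to $\CC P^\infty$ is $\RR\oplus L^2$.

Let $\sigma$ be the M\"obius bundle over $S^1$, and let $s\in MSp^1(S^1)$ be the generator. Ray's classes $\theta_j\in MSp_{4j-3}$ are defined by
\begin{equation}\label{ray}
z(\sigma\otimes\xi)-z(\xi)=s\sum_{j\ge1}\theta_jz^j\qquad\text{in }MSp^4(S^1\times\HH P^\infty).
\end{equation}
They are annihilated by 2 \cite{Ra}. One has $\theta_1=\eta$, and $\theta_{2i+1}=0$ for $i\geq1$ by a result of Roush (see \cite{GR,Ba20}). Bakuradze's theorem \cite{Ba97,Ba20} says that the classes $\phi_i=\theta_{2i}$ satisfy $\phi_i^4=0$ for all $i\ge1$. Hence
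\begin{equation}\label{fourth}
\Bigl(\sum_j\theta_jz^j\Bigr)^4=\sum_j\theta_j^4z^{4j}=0.
\end{equation}
The orientability of $\ad$ and the relation of its Euler class to Ray's classes go back to Gorbunov and Ray \cite{GR}. We include a proof.

\begin{lemma}\label{euler}
For quaternionic line bundles $\xi_1,\xi_2$, the real 4-plane bundle $\Hom_\HH(\xi_1,\xi_2)$ is $MSp$-orientable. In particular, so are $\ad$ and $L^2$. The Euler class $e\in MSp^3(\HH P^\infty)$ of $\ad$ satisfies $e^4=0$.
\end{lemma}

\begin{proof}
On the total space there is a tautological map $\xi_1\to\xi_2$, invertible away from the zero section. It defines a $KSp$-class on the Thom space which restricts to a generator on each fibre. The first Pontryagin class of this element is a Thom class.

Over $\HH P^\infty\times\HH P^\infty$, the Euler class of $\Hom_\HH(\xi_1,\xi_2)$ vanishes on the diagonal. So it is a multiple of $z(\xi_2)-z(\xi_1)$. Restriction to $\HH P^1\times\mathrm{pt}$ shows that the factor is a unit.

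Now take $\xi_1=\xi$ and $\xi_2=\sigma\otimes\xi$. The bundle becomes $\sigma\oplus(\sigma\otimes\ad)$. Since $\sigma$ has a section with a single transverse zero, its Euler class is $\pm se$. Comparison with \eqref{ray} shows that $e$ is a unit multiple of $\sum\theta_jz^j$. The claim follows from \eqref{fourth}.
\end{proof}

Let $w\in\pi_{-2}\Lambda'$ be the Euler class of $L^2$. Changing the orientation multiplies it by a unit.

\begin{lemma}\label{orient}
The ring spectrum $\Lambda'[w^{-1}]$ is complex orientable.
\end{lemma}

\begin{proof}
Let $L_1$ and $L$ be the two tautological bundles over $\CC P^\infty\times\CC P^\infty$. As real bundles,
$$\Hom_\HH\bigl(\bar L\otimes_\CC\HH,\ L_1L\otimes_\CC\HH\bigr)\cong L_1\oplus L_1L^2.$$
Restrict a Thom class of this bundle to the Thom space of the summand $L_1$, which is $\CC P^\infty\wedge\CC P^\infty_+$. We get a reduced class in $(\Lambda')^4(\CC P^\infty)$. Its restriction to the bottom cell is an Euler class of $L^2$. So it becomes a unit multiple of a complex orientation when $w$ is inverted.
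\end{proof}

Let $\delta=\sum_j\delta_jz^j\in MSp^8(\HH P^\infty)$ be the second Pontryagin class of $\ad\otimes_\RR\HH$. Over $\CC P^\infty$ this bundle is the sum of a trivial line and two copies of $L^2\otimes_\CC\HH$. The latter is $L^2\oplus L^2$ as a real bundle. Therefore
\begin{equation}\label{delta}
\delta=z(L^2\otimes_\CC\HH)^2=\text{unit}\cdot w^4\qquad\text{in }\pi_*\Lambda'.
\end{equation}

\begin{lemma}\label{unit}
Let $N$ be an $MSp$-module and $X=N\wedge\Tel$. Then $\delta$ acts bijectively on $(\pi_*X)(\!(z)\!)$.
\end{lemma}

\begin{proof}
In $\bar M[\![x]\!]$, the class $z$ is a unit multiple of $x^2$. By \eqref{delta}, $\delta$ is a unit multiple of $[2](x)^4$, and hence of $x^{4q}$. So the image of $\delta_j$ in $\bar M$ is zero for $j<2q$ and is a unit for $j=2q$.

We use that a $K(n)$-acyclic ring spectrum is $\Tel$-acyclic \cite[Lemma 2.3]{LMMT}. For $j<2q$ this applies to $MSp[\delta_j^{-1}]$. Since $Z$ is finite, some product $\delta_j^av^b$ is null as a module endomorphism of $MSp\wedge Z$. Hence $\delta_j^a$ annihilates $\pi_*X$. It also applies to the ring of $MSp$-linear endomorphisms of $MSp/\delta_{2q}$. Thus $MSp/\delta_{2q}$ is $\Tel$-acyclic, and $\delta_{2q}$ acts bijectively on $\pi_*X$.

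It follows that $\sum_{j\ge2q}\delta_jz^j$ acts bijectively on Laurent series. The remaining finite sum commutes with it and acts nilpotently.
\end{proof}

\begin{prop}\label{local}
For every $MSp$-module $N$, the spectrum $X=N\wedge\Tel$ is $MU$-local.
\end{prop}

\begin{proof}
Put $Y=F(\HH P^\infty_+,X)[z^{-1}]$ and $Y'=F(\CC P^\infty_+,X)[z^{-1}]$. The Gysin sequence of $\ad$ gives a cofibre sequence of $\Lambda$-modules
$$\Sigma^{-3}Y\xrightarrow{\ e\ }Y\lra Y'.$$
We have $\pi_*Y=(\pi_*X)(\!(z)\!)$. By Lemma \ref{unit}, $\delta$ acts invertibly on $Y$, and hence on $Y'$. By \eqref{delta}, $Y'$ is a module over $\Lambda'[w^{-1}]$. So it is $MU$-local by Lemma \ref{orient}.

The cofibre of $e^4$ on $Y$ is built from four suspensions of $Y'$. Since $e^4=0$, it has $Y$ as a retract. Thus $Y$ is $MU$-local.

Finally, let $\beta_j\in MSp_{4j}(\HH P^\infty)$ be the basis dual to the powers of $z$. Evaluation on $\beta_j$ is a map $\Sigma^{4j}F(\HH P^\infty_+,X)\to X$. These maps are compatible with multiplication by $z$, because $z\cap\beta_{j+1}=\beta_j$. They define a map $Y\to X$ which is left inverse to the inclusion of the constants. So $X$ is a retract of $Y$.
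\end{proof}

\begin{proof}[Proof of Theorem \ref{tel}]
Let $N'$ be the fibre of $N\to L_{K(n)}N$. It is a $K(n)$-acyclic $MSp$-module. The spectrum $MU\wedge\Tel$ has the Bousfield class of $K(n)$ \cite[\S1]{Ho}, so $N'\wedge\Tel$ is $MU$-acyclic. By Proposition \ref{local} it is also $MU$-local, and hence zero. Thus $N\to L_{K(n)}N$ is a $\Tel$-equivalence with $\Tel$-local target. This is the first claim.

For $N=MSp$ we obtain $MSp\wedge\Tel\simeq L_{K(n)}MSp\wedge Z$, since $v$ acts invertibly on the right-hand side. After smashing with $Z$, the wedge in Theorem \ref{main} needs no localization. This gives the formula for $v^{-1}MSp_*(Z)$.
\end{proof}

\end{document}
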